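\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsthm, amssymb, amsmath}
\usepackage[margin=3.2cm]{geometry}

\title{Conflict-free coloring of graphs with no induced subdivided star}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ON}{\chi_{CF}^{ON}}
\newcommand{\CN}{\chi_{CF}^{CN}}
\newcommand{\Hv}{\mathrm{Heavy}}

\begin{document}
\maketitle

\begin{abstract}
A vertex coloring of a graph is \emph{conflict-free on open (closed) neighborhoods} if every open (closed) neighborhood contains some color exactly once. Graphs of maximum degree $\Delta$ may need $\Theta(\Delta)$ colors in the open case and $\Theta(\ln^2\Delta)$ colors in the closed case. Bhyravarapu, Kalyanasundaram and Mathew proved that $O(\ln\Delta)$ colors suffice in both cases once a fixed star is forbidden as an induced subgraph. We ask which forbidden induced subgraphs $H$ have this effect. For closed neighborhoods, we prove that $O(\ln\Delta)$ colors suffice whenever every component of $H$ is a subdivided star, with any number of legs of any length, and that $\Theta(\ln^2\Delta)$ colors may be needed whenever $H$ contains a cycle. For open neighborhoods, we answer the question completely: for every $H$, the worst case is $\Theta(1)$, $\Theta(\ln\Delta)$ or $\Theta(\Delta)$, and we determine which of the three occurs.
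\end{abstract}

\section{Introduction}

\begin{definition}[Conflict-free coloring]
A vertex coloring of a hypergraph $\mathcal H$ is \emph{conflict-free} if each hyperedge contains some color exactly once. We write $\chi_{CF}(\mathcal H)$ for the least number of colors in such a coloring.
\end{definition}

All graphs are finite and simple. We write $N(v)$ for the set of neighbors of a vertex $v$, and put $N[v]=N(v)\cup\{v\}$.

\begin{definition}[CFON and CFCN coloring]
A \emph{CFON coloring} of a graph $G$ without isolated vertices is a conflict-free coloring of the hypergraph $\{N(v):v\in V(G)\}$. A \emph{CFCN coloring} of a graph $G$ is a conflict-free coloring of $\{N[v]:v\in V(G)\}$. The least numbers of colors needed are denoted by $\ON(G)$ and $\CN(G)$.
\end{definition}

Conflict-free coloring originates in the work of Even, Lotker, Ron and Smorodinsky \cite{ELRS} on frequency assignment; see \cite{Smo} for a survey. Let $G$ have maximum degree $\Delta\ge2$. Pach and Tardos \cite{PT} showed that $\ON(G)\le\Delta+1$ and $\CN(G)\le2\ON(G)$. We also have $\CN(G)=O(\ln^2\Delta)$ \cite{BKMa}, which is tight by a construction of Glebov, Szab\'o and Tardos \cite{GST}.

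\begin{definition}[$H$-free graph, subdivided star, broom]
A graph is \emph{$H$-free} if it has no induced subgraph isomorphic to $H$. A \emph{subdivided star} is a tree with at most one vertex of degree greater than two. The subdivided star $S_{k,t}$ is obtained from $K_{1,k}$ by replacing each edge with a path of length $t$. The \emph{broom} $B_k$ is obtained from $K_{1,k+1}$ by subdividing one edge once.
\end{definition}

D\k{e}bski and Przyby\l{}o \cite{DP} proved that $\CN(G)=O(\ln\Delta)$ for line graphs, and that line graphs of complete graphs need $\Omega(\ln\Delta)$ colors. They asked whether the upper bound holds for claw-free ($K_{1,3}$-free) graphs. Bhyravarapu, Kalyanasundaram and Mathew \cite{BKMb} answered this with a bound of $O(k^2\ln\Delta)$ for $K_{1,k}$-free graphs, which was later improved as follows.

\begin{theorem}[\cite{BGKM}]\label{thm:known}
If $G$ is $K_{1,k}$-free and has no isolated vertices, then $\ON(G)$ and $\CN(G)$ are $O(k\ln\Delta)$.
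\end{theorem}

Gupta and Mathew \cite{GM} recently proved a list version for closed neighborhoods. The proofs for $K_{1,k}$-free graphs rest on the fact that a vertex has fewer than $k$ neighbors in any independent set. Our main result shows that the logarithmic bound holds far beyond the classes with this property.

\begin{theorem}\label{thm:main}
Let $H$ be a graph in which every component is a subdivided star. Every $H$-free graph $G$ with maximum degree $\Delta\ge2$ satisfies $\CN(G)=O(\ln\Delta)$, where the implied constant depends only on $H$.
\end{theorem}

The bound is tight whenever $H$ contains an induced claw, since line graphs are then $H$-free. The proof also lets us settle the case of open neighborhoods for every $H$. We write $H+pK_1$ for the graph $H$ together with $p$ isolated vertices, and $P_4$ for the path on four vertices.

\begin{theorem}\label{thm:open}
Let $H$ be a graph with at least three vertices. Let $f_H(\Delta)$ be the maximum of $\ON(G)$ over all $H$-free graphs $G$ with no isolated vertices and maximum degree at most $\Delta$. Then:
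\begin{enumerate}
\item[(i)] $f_H(\Delta)=\Theta(1)$ if $H$ is an induced subgraph of $P_4+pK_1$ for some $p$;
\item[(ii)] $f_H(\Delta)=\Theta(\ln\Delta)$ if $H$ contains a claw and is an induced subgraph of $B_k+pK_1$ for some $k$ and $p$;
\item[(iii)] $f_H(\Delta)=\Theta(\Delta)$ in all other cases.
\end{enumerate}
\end{theorem}

For closed neighborhoods, forbidding a graph that contains a cycle gives no improvement on the general bound.

\begin{theorem}\label{thm:girth}
For every $g$ and all sufficiently large $\Delta$, there is a graph $G$ with girth greater than $g$ and maximum degree at most $\Delta$ such that $\CN(G)=\Omega(\ln^2\Delta)$.
\end{theorem}

\begin{corollary}
If $H$ is not a forest, then the maximum of $\CN(G)$ over $H$-free graphs with maximum degree at most $\Delta$ is $\Theta(\ln^2\Delta)$.
\end{corollary}

The classification for closed neighborhoods is thus not complete. We do not know whether Theorem \ref{thm:main} holds for every forest $H$. Our constants are also very large, and for stars Theorem \ref{thm:known} has a much better dependence on $k$.

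When $H$ is a path, Theorem \ref{thm:main} follows quickly from the path argument of Gy\'arf\'as \cite{Gya}, which we use in Lemma \ref{lem:leg}. For subdivided stars with three legs, an analog of that argument was found by Majewski et al.\ \cite{MMM} and sharpened by Bourneuf et al.\ \cite{BMNP}. It relies on the three-in-a-tree theorem, which is specific to three legs. We use instead a weaker decomposition that exists for any number of legs (Lemma \ref{lem:spread}). Its proof uses a rank function on vertex sets; a related cost function appears in work on dominated separators \cite{CMPR}. The layers of maximal independent sets in Lemma \ref{lem:color} are adapted from \cite{BKMb}, and the random graph in Theorem \ref{thm:girth} is a sparse version of the one in \cite{GST}. The subdivided clique used for Theorem \ref{thm:open} appears in \cite{PT}, and $P_4$-free graphs and split graphs were studied in \cite{BHHKR}.

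\section{Preliminaries}

For a vertex set $A$, let $N[A]=\bigcup_{v\in A}N[v]$. Two sets $A,A'$ \emph{touch} if $N[A]\cap A'\ne\emptyset$, and are \emph{anticomplete} otherwise. A vertex $u$ touches $A$ if $\{u\}$ does. A set is \emph{connected} if it is nonempty and induces a connected graph. We identify components with their vertex sets. We shall need the following standard results.

\begin{lemma}[The Local Lemma, \cite{EL}]\label{lem:local}
Consider finitely many events, each of probability at most $p$ and each mutually independent of all but at most $d\ge1$ of the others. If $4pd\le1$, then with positive probability none of them occurs.
\end{lemma}

\begin{lemma}[Chernoff bounds, see \cite{MU}]\label{lem:chernoff}
Let $X$ be a sum of independent indicator variables. If $E[X]\ge\mu$, then $\Pr[X\le\mu/2]\le e^{-\mu/8}$. If $E[X]\le\mu$, then $\Pr[X\ge2\mu]\le e^{-\mu/3}$.
\end{lemma}

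\begin{lemma}[The Sunflower Lemma, \cite{ER}]\label{lem:sunflower}
For every $m$ there is a $K$ such that any family of more than $K$ distinct sets of size at most $m$ contains $m+1$ sets whose pairwise intersections are all equal.
\end{lemma}

\begin{theorem}[\cite{PT}]\label{thm:PT}
If every vertex of a hypergraph $\mathcal H$ lies in at most $d$ hyperedges, then $\chi_{CF}(\mathcal H)\le d+1$.
\end{theorem}

\section{Proof of our results}

We work with partial colorings. A vertex $v$ is \emph{served} if it has a colored neighbor whose color appears on no other vertex of $N[v]$. A partial coloring is \emph{good} if the vertices that are not served form an independent set. Let $\eta(G)$ be the least number of colors in a good coloring of $G$.

A set $Z\subseteq V(G)$ is \emph{$q$-removable} if some of the vertices of $N[Z]$ can be colored with $q$ colors so that every vertex with a neighbor in $Z$ is served. Every set $Z$ is $|Z|$-removable, since we can give its vertices distinct colors.

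\begin{lemma}\label{lem:peel}
(i) If $Z$ is $q$-removable and $\eta(G[X])\le q'$ for every component $X$ of $G-N[Z]$, then $\eta(G)\le q+q'$. (ii) $\CN(G)\le2\eta(G)+2$.
\end{lemma}
\begin{proof}
(i) Use one palette of $q$ colors on $N[Z]$ and a disjoint palette of $q'$ colors on all the components. Vertices that were served remain served. An unserved vertex of $N[Z]$ is an isolated vertex of $G[Z]$, so all its neighbors lie in $N[Z]\setminus Z$ and are served. Hence the coloring is good.

(ii) Take a good coloring, give all uncolored vertices one new color, and append to the color of each vertex a bit recording whether it is served. A served vertex still sees a unique color. An unserved vertex $v$ is the only unserved vertex in $N[v]$, so its own color is unique there.
\end{proof}

The plan is to apply Lemma \ref{lem:peel}(i) repeatedly. We cannot always halve the graph with a bounded number of colors. Instead, each step will spend $O(\ln\gamma)$ colors, for a $\gamma$ depending on the step, and reduce a suitable potential by a factor of $\gamma$.

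Until the end of Section \ref{sec:main}, we fix $k,t\ge2$, and implied constants may depend on them. Set
\[
R=2^{k-1}kt,\qquad s=kR^2+t,\qquad b=st,\qquad c=2kb,\qquad m=kcR .
\]
For a graph $G$ on $n\ge1$ vertices, let $\beta(G)$ be the largest integer $\beta\le n$ for which there is a set $F$ with $|F|\le s$ such that every component of $G-N[F]$ has at most $n-\beta$ vertices. Clearly $\beta(G)\ge1$.

In Lemmas \ref{lem:leg}--\ref{lem:color}, $G$ is an $S_{k,t}$-free graph on $n$ vertices with maximum degree at most $\Delta$, where $\Delta\ge2$. We also fix a threshold $M$ satisfying one of the following:
\[
\text{(T1)}\quad M=\Delta^t, \qquad\qquad \text{(T2)}\quad M=\beta(G)<n/2 .
\]
A set is \emph{heavy} if it is connected and has more than $M$ vertices. For $F\subseteq V(G)$, let $\Hv(F)$ be the union of the heavy components of $G-N[F]$. The \emph{rank} of a set $A$ is
\[
\rho(A)=\min\{|F| : N[A]\cap\Hv(F)=\emptyset\}.
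\]
A set $F$ attaining this minimum is a \emph{seal} of $A$. The next observation is immediate from the definitions.

\begin{observation}\label{obs}
(a) If $\Hv(F')\cap N[F]=\emptyset$, and in particular if $F\subseteq F'$, then $\Hv(F')\subseteq\Hv(F)$.

(b) $\rho(\emptyset)=0$, and $\rho(A)\le\rho(A\cup\{v\})\le\rho(A)+1$ for every set $A$ and vertex $v$.

(c) Under (T2), if $|F|\le s$, then $\Hv(F)$ is a single component and misses at most $M$ vertices of $G$. So it meets every heavy set, and every heavy set has rank greater than $s$.
\end{observation}

A set $A$ \emph{hangs from} a vertex $u$ if $u\notin A$ and $A\cup\{u\}$ is connected. A \emph{leg} of $u$ is a set $\{v_1,\dots,v_t\}$ such that $uv_1\cdots v_t$ is an induced path. Since $G$ is $S_{k,t}$-free, no vertex has $k$ pairwise anticomplete legs.

\begin{lemma}\label{lem:leg}
Let $|F|\le R$, and let $D$ be a connected set that hangs from $u$ and contains a heavy component of $G-N[F]$. Then $D$ contains a leg of $u$.
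\end{lemma}
\begin{proof}
Under (T1), at most $1+\Delta+\dots+\Delta^{t-1}\le M$ vertices are within distance $t-1$ of $u$. So $G[D\cup\{u\}]$ has a vertex at distance $t$ from $u$, and a shortest path to it gives a leg.

Assume (T2). For $i=0,\dots,t$, we construct an induced path $v_0\cdots v_i$ with $v_0=u$ and $v_1,\dots,v_i\in D$, together with a connected set $D_i\subseteq D$. The set $D_i$ will hang from $v_i$, be anticomplete to $\{v_0,\dots,v_{i-1}\}$, and contain $\Hv(F\cup\{v_0,\dots,v_{i-1}\})$. Start with $D_0=D$.

Let $i<t$. Since $R+t\le s$, the set $\Hv(F\cup\{v_0,\dots,v_i\})$ is a connected subset of $D_i\setminus N[v_i]$. Let $D_{i+1}$ be the component of $G[D_i\setminus N[v_i]]$ containing it. As $D_i$ is connected and contains a neighbor of $v_i$, some vertex $v_{i+1}\in D_i\setminus D_{i+1}$ has a neighbor in $D_{i+1}$. This vertex must be adjacent to $v_i$, and it is not adjacent to $v_0,\dots,v_{i-1}$. This completes the step.
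\end{proof}

\begin{lemma}\label{lem:fan}
No $k$ pairwise anticomplete sets, each of rank at least $R$, hang from the same vertex.
\end{lemma}
\begin{proof}
Suppose that $A_1,\dots,A_k$ are such sets, hanging from $u$. Let $r_j=2^{k-j}kt\le R$. Delete vertices from $A_j$ one at a time, so that it keeps hanging from $u$. By Observation \ref{obs}(b), we may stop when $\rho(A_j)=r_j$. Let $F_j$ be a seal of $A_j$.

We choose legs $P_1,\dots,P_k$ of $u$ in turn, with $P_j$ anticomplete to $P_1,\dots,P_{j-1}$ and to $A_{j+1},\dots,A_k$. This will be a contradiction. To choose $P_j$, put
\[
F=\{u\}\cup P_1\cup\dots\cup P_{j-1}\cup F_{j+1}\cup\dots\cup F_k .
\]
Then $|F|\le1+(k-1)t+(r_j-kt)<r_j$. Hence some component $C$ of $G[A_j]$ touches a heavy component $X$ of $G-N[F]$. The set $D=C\cup X$ is connected and hangs from $u$.

For $i<j$, the leg $P_i$ is anticomplete to $C$ by the choice of $P_i$, and to $X$ because $P_i\subseteq F$. For $i>j$, the set $A_i$ is anticomplete to $C$ by assumption, and to $X$ because $X\subseteq\Hv(F_i)$. So we may take for $P_j$ the leg in $D$ given by Lemma \ref{lem:leg}.
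\end{proof}

The sets in Lemma \ref{lem:fan} may be arbitrarily large. We next find sets of bounded size that can play the same role.

\begin{lemma}\label{lem:witness}
Every heavy set $X$ that hangs from $u$ contains a set $A$ with $|A|\le b$ that hangs from $u$ and either is a leg of $u$ or has rank at least $R$.
\end{lemma}
\begin{proof}
If $G[X\cup\{u\}]$ has a vertex at distance $t$ from $u$, we obtain a leg. This always happens under (T1). So assume that (T2) holds and that all distances from $u$ in $G[X\cup\{u\}]$ are less than $t$.

For $j=1,\dots,kR$, we choose a vertex $a_j\in X$, a connected set $C_j\ni a_j$ of rank exactly $R$, and a seal $F_j$ of $C_j$. Since $|F_1\cup\dots\cup F_{j-1}|\le s$, Observation \ref{obs}(c) shows that $Y=\Hv(F_1\cup\dots\cup F_{j-1})$ is connected, meets $X$, and has rank greater than $R$. Pick $a_j\in X\cap Y$, and grow a connected set $C_j$ from $a_j$ inside $Y$, one vertex at a time, until its rank is $R$. The sets $C_j$ are pairwise anticomplete, because $C_j\subseteq\Hv(F_i)$ for $i<j$.

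Take a shortest path from $u$ to each $a_j$ in $G[X\cup\{u\}]$, and let $A$ be the union of these paths with $u$ removed. Then $A$ hangs from $u$ and $|A|\le kRt\le b$.

Suppose that $A$ has a seal $F$ with $|F|<R$. For every $j$, the set $C_j$ touches $\Hv(F)$, whereas $a_j\notin\Hv(F)$. So $C_j$ does not lie in a component of $G-N[F]$, and therefore it meets $N[F]$. Hence some vertex of $F$ touches $k$ of the sets $C_j$. It lies in none of these, as they are pairwise anticomplete and $k\ge2$. This contradicts Lemma \ref{lem:fan}.
\end{proof}

A \emph{system} is a set $Z\subseteq V(G)$ such that every component of $G[Z]$ has at most $b$ vertices. These components are the \emph{blocks} of $Z$. The next lemma says that a system can imitate any set of vertices at a linear cost.

\begin{lemma}\label{lem:convert}
For every system $Z$ and every set $F$, there is a system $Z'\supseteq Z$ with $|Z'|\le|Z|+c|F|$ and $\Hv(Z')\cap N[F]=\emptyset$.
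\end{lemma}
\begin{proof}
By Observation \ref{obs}(a), it suffices to treat $F=\{u\}$ and iterate. If $u\notin N[Z]$, take $Z'=Z\cup\{u\}$. Otherwise, start with $Z'=Z$ and repeat the following for as long as $N[u]$ meets a heavy component $X$ of $G-N[Z']$. The set $X$ hangs from $u$; add to $Z'$ the set $A\subseteq X$ given by Lemma \ref{lem:witness}.

Each added set is anticomplete to the current $Z'$, so $Z'$ remains a system, and the added sets are pairwise anticomplete. At most $k-1$ of them are legs of $u$. By Lemma \ref{lem:fan}, at most $k-1$ of them have rank at least $R$. So the process stops after adding fewer than $2kb=c$ vertices.
\end{proof}

A system is \emph{spread} if no vertex touches $m$ pairwise anticomplete connected sets, each of which contains a block. Define
\[
\pi(Z)=\sum_X(|X|-M),
\]
where the sum is over the heavy components $X$ of $G-N[Z]$.

\begin{lemma}\label{lem:spread}
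For any $\lambda>0$, a system $Z$ that minimizes $\lambda|Z|+\pi(Z)$ is spread.
\end{lemma}
\begin{proof}
We first show that $\rho(A)\ge|A|/c$ whenever $A$ is a union of blocks. Let $F$ be a seal of $A$, and apply Lemma \ref{lem:convert} to the system $Z\setminus A$ and the set $F$. The resulting system $Z'$ satisfies $|Z'|\le|Z|-|A|+c\rho(A)$ and $\Hv(Z')\subseteq\Hv(F)$. Thus $\Hv(Z')$ avoids both $N[A]$ and $N[Z\setminus A]$. So every heavy component of $G-N[Z']$ lies in a heavy component of $G-N[Z]$, which gives $\pi(Z')\le\pi(Z)$. By minimality $|Z'|\ge|Z|$, and the claim follows.

Now suppose that $u$ touches $m=kcR$ pairwise anticomplete connected sets, each containing a block. Then $u$ lies in none of them. Divide them into $k$ groups of $cR$ sets. The union of a group hangs from $u$ and contains $cR$ distinct blocks, so it has rank at least $R$. This contradicts Lemma \ref{lem:fan}.
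\end{proof}

\begin{lemma}\label{lem:color}
Every spread system $Z$ is both $O(\ln\Delta)$-removable and $O(\ln(|Z|+2))$-removable.
\end{lemma}
\begin{proof}
Let $V_0=N[Z]\setminus Z$. The \emph{type} of a vertex $v\in V_0$ is the set of blocks that $v$ touches. Types have fewer than $m$ elements. Let $K$ be given by Lemma \ref{lem:sunflower}. We claim the following.
\begin{quote}
$(*)$ If $Y\subseteq V_0$ is an independent set whose vertices have distinct types, then every vertex of $G$ has at most $K$ neighbors in $Y$.
\end{quote}
Otherwise, some vertex $u$ has $m+1$ neighbors in $Y$ whose types have a common pairwise intersection. At most one of these types equals that intersection. So $m$ of the neighbors $y$ each touch a block $W_y$ that none of the others touches. The sets $\{y\}\cup W_y$ are connected and pairwise anticomplete, and $u$ touches all of them. This is impossible, since $Z$ is spread.

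Let $L\ge1$ be an integer to be chosen. For $i=1,\dots,L$, let $Y_i$ be a maximal subset of $V_{i-1}$ that is independent and has distinct types. Let $V_i$ consist of the vertices of $V_{i-1}$ whose type does not occur in $Y_i$. Put $U=Y_1\cup\dots\cup Y_L$. The vertices of $U$ have distinct types, and $U\cap V_L=\emptyset$. By $(*)$, every vertex of $G$ has at most $K$ neighbors in each $Y_i$; in particular $|U|\le KL|Z|$. By maximality, every vertex of $V_L$ has a neighbor in each $Y_i$.

We first color $Z$. Say that two vertices of $Z$ conflict if they lie in the same block, or in two blocks touched by a common vertex of $U$. At most $bKL$ vertices of $U$ touch any one block, so a vertex conflicts with at most $b+mb^2KL$ others. Hence we can color $Z$ with $O(L)$ colors so that conflicting vertices get different colors. A vertex $v\in N[Z]\setminus V_L$ either lies in $Z$ or has the same type as a vertex of $U$. In both cases, the vertices of $N[v]\cap Z$ have distinct colors. So $v$ is served if it has a neighbor in $Z$.

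It remains to serve $V_L$. Give each $Y_i$ its own new palette of $Q=K2^{K^2+1}$ colors, and color its vertices independently and uniformly from that palette. For $v\in V_L$, let $E_v$ be the event that no color appears exactly once in $N(v)\cap U$. A fixed neighbor of $v$ in $Y_i$ shares its color with another neighbor of $v$ with probability at most $K/Q$. Therefore
\[
\Pr[E_v]\le(K/Q)^L=2^{-(K^2+1)L}.
\]
If no $E_v$ occurs, we are done, and we have used $O(L)$ colors in total.

Each $E_v$ is mutually independent of all but at most $\Delta^2$ of the other events. By Lemma \ref{lem:local}, we may take $L=\lceil\log_2(4\Delta^2)\rceil$. This proves the first bound.

For the second bound, note that $E_v$ is determined by the set $T=N(v)\cap U$. We count the possibilities for $T$. A maximal independent subset $J$ of $T$ has at most $K$ vertices by $(*)$. Moreover, $T$ is contained in $N[J]\cap U$, which has at most $K(KL+1)$ vertices. So there are at most $(|U|+1)^K2^{K^2L+K}$ possibilities, and the probability that some $E_v$ occurs is at most
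\[
(2KL|Z|+2)^K\,2^{-L}.
\]
This is less than $1$ for some $L=O(\ln(|Z|+2))$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:main}

We first prove a bound in terms of the number of vertices.

\begin{lemma}\label{lem:n}
If $G$ is an $S_{k,t}$-free graph on $n\ge1$ vertices, then $\eta(G)=O(\ln(2n))$.
\end{lemma}
\begin{proof}
Write $\beta=\beta(G)$, and define the potential $\Phi(G)=n\cdot\min(n,8\beta)$. It is an integer between $1$ and $n^2$. We shall find a number $\gamma$ with $8/7\le\gamma\le2\Phi(G)$ and an $O(\ln\gamma)$-removable set $Z$ such that
\begin{equation}\label{eq:drop}
\Phi(G[X])\le\Phi(G)/\gamma\quad\text{for every component $X$ of $G-N[Z]$.}
\end{equation}
By Lemma \ref{lem:peel}(i) and induction on $\Phi$, it then follows that $\eta(G)=O(\ln(2\Phi(G)))$, as required.

Suppose first that $8\beta\ge n$, so that $\Phi(G)=n^2$. By the definition of $\beta$, there is a set $Z$ with $|Z|\le s$ such that every component of $G-N[Z]$ has at most $7n/8$ vertices. This set is $s$-removable, and \eqref{eq:drop} holds with $\gamma=8/7$.

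Now suppose that $8\beta<n$, and put $\gamma=n/\beta>8$. Then $\Phi(G)=8n\beta$ and $\Phi(G)/\gamma=8\beta^2$. Use the threshold $M=\beta$, which satisfies (T2). Let $\lambda=\beta/(s\gamma)$, and let $Z$ be a system minimizing $\lambda|Z|+\pi(Z)$. Comparison with the empty system gives $\lambda|Z|\le n$, that is, $|Z|\le s\gamma^2$. By Lemmas \ref{lem:spread} and \ref{lem:color}, $Z$ is $O(\ln\gamma)$-removable.

Let $X$ be a component of $G-N[Z]$. If $|X|<2\beta$, then $\Phi(G[X])<4\beta^2$ and \eqref{eq:drop} holds. Otherwise, let $F\subseteq X$ with $|F|\le s$ be a set attaining $\beta(G[X])$. Since $F$ is anticomplete to $Z$ and $s\le b$, the set $Z\cup F$ is a system. By the minimality of $Z$,
\[
\pi(Z)-\pi(Z\cup F)\le\lambda s=\beta/\gamma<M .
\]
Adding $F$ affects no component other than $X$. If $G[X]-N[F]$ had no heavy component, or had at least two, the left-hand side would be at least $M$; here we use $|X|\ge2M$. So it has exactly one heavy component, of size $|X|-\beta(G[X])$, and the left-hand side equals $\beta(G[X])$. Hence $\Phi(G[X])\le8n\beta(G[X])\le8n\beta/\gamma$, which is \eqref{eq:drop}.
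\end{proof}

\begin{lemma}\label{lem:delta}
If $G$ is $S_{k,t}$-free and has maximum degree at most $\Delta$, where $\Delta\ge2$, then $\eta(G)=O(\ln\Delta)$.
\end{lemma}
\begin{proof}
Use the threshold $M=\Delta^t$, and let $Z$ be a system minimizing $|Z|/2+\pi(Z)$. Adding a vertex of a heavy component of $G-N[Z]$ to $Z$ would give a system and lower $\pi$ by at least $1$. So every component of $G-N[Z]$ has at most $\Delta^t$ vertices. By Lemmas \ref{lem:spread} and \ref{lem:color}, $Z$ is $O(\ln\Delta)$-removable. Lemmas \ref{lem:n} and \ref{lem:peel}(i) complete the proof.
\end{proof}

Now let $H$ be as in Theorem \ref{thm:main}. For suitable $k,t\ge2$ and $p\ge1$, it is an induced subgraph of $pS_{k,t}$, the disjoint union of $p$ copies of $S_{k,t}$. We show by induction on $p$ that every $pS_{k,t}$-free graph $G$ with maximum degree at most $\Delta$ has $\eta(G)=O(\ln\Delta)$. If $G$ is $S_{k,t}$-free, this is Lemma \ref{lem:delta}. Otherwise, let $Z$ induce a copy of $S_{k,t}$. Then $Z$ is $(kt+1)$-removable and $G-N[Z]$ is $(p-1)S_{k,t}$-free, so Lemma \ref{lem:peel}(i) applies. The theorem now follows from Lemma \ref{lem:peel}(ii). \qed

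\subsection{Proof of Theorem \ref{thm:open}}

A good coloring fails to be a CFON coloring only on an independent set. In broom-free graphs this can be repaired at the cost of a constant factor.

\begin{lemma}\label{lem:broom}
Let $k\ge2$. If $G$ is $B_k$-free and has no isolated vertices, then $\ON(G)\le(k+1)(\eta(G)+1)$.
\end{lemma}
\begin{proof}
Take a good coloring with $\eta(G)$ colors, let $I$ be the independent set of unserved vertices, and give the uncolored vertices one new color. For $z\notin I$, put $T(z)=N(z)\cap I$. We claim that
\begin{equation}\label{eq:broom}
\text{if $T(z)\cap T(z')\ne\emptyset$ and $|T(z)|\le|T(z')|$, then $|T(z)\setminus T(z')|<k$.}
\end{equation}
Suppose that $T(z)\setminus T(z')$ contains a set $A$ of $k$ vertices. If $z$ and $z'$ are nonadjacent, choose $x\in T(z)\cap T(z')$. If they are adjacent, choose $x\in T(z')\setminus T(z)$, which is nonempty since $|T(z)|\le|T(z')|$. In both cases $A\cup\{z,z',x\}$ induces $B_k$, a contradiction.

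Go through the vertices $z\notin I$ in nonincreasing order of $|T(z)|$, and select $z$ if $T(z)$ is disjoint from $T(z')$ for all previously selected $z'$. Let $D$ be the set of selected vertices, and let $I'$ be the set of vertices of $I$ with no neighbor in $D$. Every vertex of $I\setminus I'$ has exactly one neighbor in $D$. By \eqref{eq:broom}, every vertex of $G$ has fewer than $k$ neighbors in $I'$.

By Theorem \ref{thm:PT}, we can color $V(G)\setminus D$ with $k$ colors so that $N(v)$ contains a unique color for every $v\in I'$. Give $D$ one further color. In this second coloring, $N(v)$ contains a unique color for every $v\in I$. Coloring each vertex by the pair of its two colors gives a CFON coloring.
\end{proof}

\paragraph{Upper bounds.} The bound $f_H(\Delta)\le\Delta+1$ follows from Theorem \ref{thm:PT}. For (i) and (ii), let $J$ be $P_4$ or $B_k$, and let $G$ be a $(J+pK_1)$-free graph without isolated vertices, where $k\ge2$ and $p\ge1$. We may assume that $G$ is connected. Note that if every vertex has a neighbor in a set $D$, then $\ON(G)\le|D|+1$.

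Suppose that a set $A$ induces $J$ in $G$. A maximal independent set $I$ of $G-N[A]$ has fewer than $p$ vertices. Taking for $D$ the set $A\cup I$, together with one neighbor of each vertex of $I$, shows that $\ON(G)=O(1)$. So we may assume that $G$ is $J$-free.

If $J=P_4$, the complement of $G$ is disconnected \cite{Sei}. Two vertices from different components of the complement form a suitable set $D$, so $\ON(G)\le3$. If $J=B_k$, then $G$ is $S_{k+1,2}$-free, and Lemmas \ref{lem:delta} and \ref{lem:broom} give $\ON(G)=O(\ln\Delta)$.

\paragraph{Lower bounds.} In case (ii), line graphs of complete graphs are $H$-free. They have $\ON\ge\CN/2=\Omega(\ln\Delta)$ by \cite{PT,DP}.

For (iii), let $K_n^*$ be obtained from $K_n$ by subdividing every edge once, and let $K_n^{**}$ be obtained from $K_n^*$ by restoring the edges of $K_n$. In a CFON coloring of either graph, the $n$ original vertices must get distinct colors. Both graphs have maximum degree at most $2n-2$. Hence $f_H(\Delta)=\Omega(\Delta)$ unless $H$ is an induced subgraph of some $K_n^*$ and also of some $K_{n'}^{**}$.

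Suppose that it is. Then $H$ is triangle-free, and its vertices can be partitioned into a clique and an independent set. So apart from isolated vertices, $H$ is empty, a star, or two stars with adjacent centers. Every edge of $K_n^*$ has an end of degree at most two, and so the same holds in $H$. Therefore $H$ is an induced subgraph of some $B_k+pK_1$. If $H$ contains a claw, we are in case (ii). Otherwise, $H$ is a path on at most four vertices together with isolated vertices, and we are in case (i). \qed

\subsection{Proof of Theorem \ref{thm:girth}}

Let $\Delta$ be large, and let $n$ be sufficiently large in terms of $\Delta$ and $g$. Put
\[
\ell=\lfloor\tfrac1{10}\log_2\Delta\rfloor,\qquad q=\lfloor\ell^2/10\rfloor,\qquad x=\lceil n\Delta^{-1/2}\rceil,\qquad y=\lceil n\Delta^{-1/4}\rceil .
\]
Let $V$ be the disjoint union of sets $V_1,\dots,V_\ell$ of size $n$, and let $w(v)=2^{-i}$ for $v\in V_i$. Join each pair $u,v$ independently with probability $\Delta w(u)w(v)/n$, which lies between $\Delta^{4/5}/n$ and $\Delta/n$. Call a set \emph{small} if it has fewer than $x$ vertices, and \emph{large} otherwise. There are at most $\Delta^x$ sets of size at most $x$, and at most $\Delta^y$ sets of size $y$. We show that the following hold simultaneously with positive probability.
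\begin{enumerate}
\item[(a)] For every large set $C$, fewer than $2y$ vertices have at most one neighbor in $C$.
\item[(b)] For all disjoint small sets $C_1,\dots,C_q$, at least $n\Delta^{-1/10}/4$ vertices $v\notin\bigcup_jC_j$ satisfy $|N(v)\cap C_j|\ne1$ for every $j$.
\item[(c)] At most $y$ vertices have degree greater than $\Delta$ or lie on a cycle of length at most $g$.
\end{enumerate}

If (a) fails, then there are disjoint sets of sizes $x$ and $y$ with at most $y$ edges between them. For two fixed such sets, the expected number of edges is at least $y\Delta^{3/10}$. By Lemma \ref{lem:chernoff}, (a) fails with probability at most $\Delta^{2y}\exp(-y\Delta^{3/10}/8)$, which tends to $0$ as $n\to\infty$.

For (b), fix $C_1,\dots,C_q$, and let $\mu_{ij}=2^{-i}(\Delta/n)\sum_{u\in C_j}w(u)$. A vertex of $V_i\setminus C_j$ has exactly one neighbor in $C_j$ with probability
\[
p_{ij}\le\mu_{ij}e^{-\mu_{ij}+\Delta/n}\le1.1\,\mu_{ij}e^{-\mu_{ij}}<1/2 .
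\]
We have $\mu e^{-\mu}\le\min(\mu,1/\mu)$ for $\mu>0$, and $\mu_{ij}$ halves when $i$ increases by one. Hence $\sum_ip_{ij}\le5$ for every $j$, and so some $i$ satisfies $\sum_jp_{ij}\le5q/\ell\le\ell/2$. At least $n/2$ vertices of this $V_i$ lie outside $\bigcup_jC_j$. Each of them independently has the property in (b) with probability
\[
\prod_j(1-p_{ij})\ge4^{-\sum_jp_{ij}}\ge2^{-\ell}\ge\Delta^{-1/10}.
\]
By Lemma \ref{lem:chernoff}, (b) fails with probability at most $\Delta^{qx}\exp(-n\Delta^{-1/10}/16)$, which also tends to $0$.

For (c), every vertex has expected degree at most $\Delta/2$, and so has degree greater than $\Delta$ with probability at most $e^{-\Delta/6}$. The expected number of cycles of length at most $g$ is bounded independently of $n$. The expected number of vertices counted in (c) is thus at most $y/2$, and (c) holds with probability at least $1/2$.

Fix a graph satisfying (a)--(c), and delete the vertices counted in (c) to obtain $G$. Then $G$ has girth greater than $g$ and maximum degree at most $\Delta$. Consider any coloring of $G$ with $q$ colors, and apply (b) to its small color classes. Since $n\Delta^{-1/10}/4>(2q+1)y$, properties (a) and (c) show that one of the vertices $v$ given by (b) lies in $G$ and has at least two neighbors in every large color class. This vertex belongs to no small class, and it does not have exactly one neighbor in any small class. So no color appears exactly once in $N[v]$. Therefore $\CN(G)>q=\Omega(\ln^2\Delta)$. \qed

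\begin{thebibliography}{BHH$^+$24}

\bibitem[BGKM25]{BGKM}
S.~Bhyravarapu, S.~Gupta, S.~Kalyanasundaram, and R.~Mathew.
Extremal results on conflict-free coloring.
\emph{J. Graph Theory}, 2025. arXiv:2305.02570.

\bibitem[BHH$^+$24]{BHHKR}
S.~Bhyravarapu, T.~A. Hartmann, H.~P. Hoang, S.~Kalyanasundaram, and I.~V. Reddy.
Conflict-free coloring: graphs of bounded clique-width and intersection graphs.
\emph{Algorithmica}, 2024. arXiv:2105.08693.

\bibitem[BKM21a]{BKMa}
S.~Bhyravarapu, S.~Kalyanasundaram, and R.~Mathew.
A short note on conflict-free coloring on closed neighborhoods of bounded degree graphs.
\emph{J. Graph Theory}, 97(4):553--556, 2021.

\bibitem[BKM21b]{BKMb}
S.~Bhyravarapu, S.~Kalyanasundaram, and R.~Mathew.
Conflict-free coloring on open neighborhoods of claw-free graphs.
arXiv:2112.12173, 2021.

\bibitem[BMNP25]{BMNP}
R.~Bourneuf, J.~Masa\v{r}\'{\i}kov\'a, W.~Nadara, and M.~Pilipczuk.
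Graphs with no long claws: an improved bound for the analog of the Gy\'arf\'as' path argument.
arXiv:2501.13907, 2025.

\bibitem[CMPR26]{CMPR}
J.~Czy\.zewska, T.~Masa\v{r}\'{\i}k, M.~Pilipczuk, and P.~Rz\k{a}\.zewski.
What remains of the planar induced minor conjectures?
arXiv:2611.09627, 2026.

\bibitem[DP22]{DP}
M.~D\k{e}bski and J.~Przyby\l{}o.
Conflict-free chromatic number versus conflict-free chromatic index.
\emph{J. Graph Theory}, 99(3):349--358, 2022.

\bibitem[EL75]{EL}
P.~Erd\H{o}s and L.~Lov\'asz.
Problems and results on 3-chromatic hypergraphs and some related questions.
In \emph{Infinite and Finite Sets}, pages 609--627, 1975.

\bibitem[ELRS03]{ELRS}
G.~Even, Z.~Lotker, D.~Ron, and S.~Smorodinsky.
Conflict-free colorings of simple geometric regions with applications to frequency assignment in cellular networks.
\emph{SIAM J. Comput.}, 33(1):94--136, 2003.

\bibitem[ER60]{ER}
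P.~Erd\H{o}s and R.~Rado.
Intersection theorems for systems of sets.
\emph{J. London Math. Soc.}, 35:85--90, 1960.

\bibitem[GM26]{GM}
S.~Gupta and R.~Mathew.
Computational and combinatorial results on conflict-free choosability.
arXiv:2605.10776, 2026.

\bibitem[GST14]{GST}
R.~Glebov, T.~Szab\'o, and G.~Tardos.
Conflict-free colouring of graphs.
\emph{Combin. Probab. Comput.}, 23(3):434--448, 2014.

\bibitem[Gy\'a87]{Gya}
A.~Gy\'arf\'as.
Problems from the world surrounding perfect graphs.
\emph{Zastos. Mat.}, 19:413--441, 1987.

\bibitem[MMM$^+$24]{MMM}
K.~Majewski, T.~Masa\v{r}\'{\i}k, J.~Masa\v{r}\'{\i}kov\'a, K.~Okrasa, M.~Pilipczuk, P.~Rz\k{a}\.zewski, and M.~Soko\l{}owski.
Max weight independent set in graphs with no long claws: an analog of the Gy\'arf\'as' path argument.
\emph{ACM Trans. Comput. Theory}, 2024.

\bibitem[MU05]{MU}
M.~Mitzenmacher and E.~Upfal.
\emph{Probability and Computing}.
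Cambridge University Press, 2005.

\bibitem[PT09]{PT}
J.~Pach and G.~Tardos.
Conflict-free colourings of graphs and hypergraphs.
\emph{Combin. Probab. Comput.}, 18(5):819--834, 2009.

\bibitem[Sei74]{Sei}
D.~Seinsche.
On a property of the class of $n$-colorable graphs.
\emph{J. Combin. Theory Ser. B}, 16:191--193, 1974.

\bibitem[Smo13]{Smo}
S.~Smorodinsky.
Conflict-free coloring and its applications.
In \emph{Geometry---Intuitive, Discrete, and Convex}, pages 331--389. Springer, 2013.

\end{thebibliography}

\end{document}
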